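\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Lset}{\mathcal{L}}
\newcommand{\Tset}{\mathcal{T}}
\newcommand{\Kset}{\mathcal{K}}
\newcommand{\hS}{\hat{S}}
\newcommand{\hR}{\hat{R}}
\newcommand{\hX}{\hat{X}}
\newcommand{\hY}{\hat{Y}}
\newcommand{\hZ}{\hat{Z}}
\newcommand{\kOS}{\textsf{Degree-Bounded Directed $k$-Out-connected Subgraph}}
\newcommand{\ElC}{\textsf{Degree-Bounded Element-Connectivity Survivable Network}}
\newcommand{\fCS}{\textsf{Degree-Bounded $f$-Connected Subgraph}}
\newcommand{\framed}[1]{\begin{center}\fbox{\begin{minipage}{0.95\textwidth}#1\end{minipage}}\end{center}}

\title{A short analysis of iterative rounding for degree-bounded node-connectivity network design}
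\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider minimum cost network design with connectivity requirements at most $k$ and degree bounds $b(v)$. Fukunaga, Nutov, and Ravi showed that iterative rounding achieves the bicriteria ratio $(2,2b(v)+O(k))$ for directed $k$-out-connectivity, and the ratios $(4,4b(v)+O(k))$ and $(\infty,2b(v)+O(k^2))$ for element-connectivity. We give a short, self-contained proof of their two theorems, for the whole range of parameters and with the same or smaller additive terms. The proof consists of a few summations over one matrix, with no inductive redistribution of tokens. For element-connectivity it gives more, namely the ratio $(4,2b(v)+12k-2)$.
\end{abstract}

\section{Introduction}

\subsection{Problem definition}

An instance of either problem below has a loopless graph $G=(V,E)$, costs $c\colon E\to\mathbb{R}_+$, and degree bounds $b\colon B\to\mathbb{Z}_+$ for some $B\subseteq V$. We look for a cheapest spanning subgraph that meets a connectivity condition and gives each $v\in B$ degree at most $b(v)$. In a digraph, ``degree'' always means out-degree.

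\framed{\textbf{\emph{Degree-Bounded Directed $k$-Out-connected Subgraph}}\\
The graph is directed, and a root $s$ and an integer $k\geq 1$ are specified. The subgraph must have $k$ internally disjoint paths from $s$ to every other node.}

\framed{\textbf{\emph{Degree-Bounded Element-Connectivity Survivable Network}}\\
The graph is undirected. Each pair $u,v$ from a set $T\subseteq V$ of terminals has an integer requirement $r(u,v)=r(v,u)\geq 0$, the largest being $k\geq 1$. The subgraph must have $r(u,v)$ paths between $u$ and $v$, no two of which share an edge or a non-terminal.}

Deciding feasibility is NP-hard, so the degree bounds have to be relaxed. A polynomial time algorithm has \emph{ratio} $(\alpha,\varphi(b(v)))$ if, on every feasible instance, its output meets the connectivity condition, costs at most $\alpha$ times the optimum, and has degree at most $\varphi(b(v))$ at each $v\in B$.

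\subsection{Previous work}

\subsubsection{Edge-connectivity}

Iterative rounding originates in Jain's $2$-approximation for edge-connectivity requirements \cite{Jain}. Lau, Naor, Salavatipour, and Singh \cite{LNSS} added degree bounds and obtained ratio $(2,2b(v)+3)$; see \cite{LS,LV} for improvements. Counting with fractional tokens was introduced by Bansal, Khandekar, and Nagarajan \cite{BKN}, and Nagarajan, Ravi, and Singh \cite{NRS} used it to shorten Jain's analysis.

\subsubsection{Element-connectivity and node-connectivity}

Without degree bounds, the first problem is solvable in polynomial time (see \cite{Frank}) and the second has ratio $2$ \cite{FJW}. With degree bounds, Nutov \cite{Nutov} obtained $(O(\log k),O(2^k)b(v))$ for both. The two main theorems of Fukunaga, Nutov, and Ravi \cite{FNR} are Theorem~\ref{t:out} below and the following pair of ratios for element-connectivity:
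\begin{gather}
\Bigl(\alpha,\ \alpha b(v)+\Bigl\lceil \frac{4(k+1)}{\alpha-2}\Bigr\rceil+4\Bigr)\quad\text{for every integer }\alpha\geq 4,\label{e:old1}\\
\bigl(\infty,\ 2b(v)+1.5k^2+4.5k+9\bigr).\label{e:old2}
\end{gather}
Ene and Vakilian \cite{EV} obtained $(3,6b(v)+O(1))$ for both problems. This removes the dependence on $k$, but because of the coefficient $6$ it does not imply the theorems of \cite{FNR}. We know of no proof of those theorems other than the original one.

\subsection{Our results}

We prove the following two theorems.

\begin{theorem}[\cite{FNR}]\label{t:out}
For every integer $\alpha\geq 2$, there is an algorithm for \kOS{} with ratio
$\bigl(\alpha,\ \alpha b(v)+\bigl\lceil\frac{2(k-1)}{\alpha-1}\bigr\rceil+1\bigr)$.
\end{theorem}

\begin{theorem}\label{t:el}
There are algorithms for \ElC{} with ratios
\begin{itemize}
\item[\rm(i)] $\bigl(2\theta,\ 2\theta b(v)+\bigl\lceil\frac{k}{\theta-1}\bigr\rceil+3\bigr)$ for every integer $\theta\geq 2$;
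\item[\rm(ii)] $(4,\ 2b(v)+12k-2)$.
\end{itemize}
\end{theorem}

Part (i) with $\theta=\lfloor\alpha/2\rfloor$ implies \eqref{e:old1}, because $2\theta\leq\alpha$ and $\theta-1\geq(\alpha-3)/2\geq(\alpha-2)/4$ for $\alpha\geq4$. Part (ii) implies \eqref{e:old2}, because for every integer $k$
\[
(1.5k^2+4.5k+9)-(12k-2)=1.5(k-2)(k-3)+2>0 .
\]
Part (ii) also lowers the additive term of \eqref{e:old2} from quadratic to linear and bounds the cost. This ratio appears to be new.

Our main purpose is a simpler proof. In \cite{FNR}, each of the three ratios is split into two cases, and each case has its own token distribution. The counting takes eight lemmas, four of which pass tokens up a laminar family by induction. Section~\ref{s:count} replaces them by one token rule and five direct summations. The directed case stays close to \cite{FNR}. The largest saving is for \eqref{e:old2}, the longest part of the original argument. There, four lemmas that use maximal LP solutions, black and white bisets, and three induction hypotheses are replaced by the few lines of Section~\ref{s:two}.

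\subsubsection*{Remark}
In Section~5.2 of the arXiv version of \cite{FNR}, the two cases for \eqref{e:old1} are $|C|\leq(\lfloor\alpha/2\rfloor-1)|\mathcal{E}|$ and $|C|>(\alpha/2-1)|\mathcal{E}|$, in the notation used there. For odd $\alpha$ these leave a range uncovered. Theorem~\ref{t:el}(i) gives \eqref{e:old1} for odd $\alpha$ as well.

\subsection{Organization}

Section~\ref{s:bisets} restates the theorems for biset functions. Section~\ref{s:alg} gives the algorithm and reduces its analysis to two statements about extreme points. Section~\ref{s:lam} proves three lemmas on laminar families, and Section~\ref{s:count} does the counting. No result of \cite{FNR} is used.

\section{Biset formulation (Theorems \ref{t:out} and \ref{t:el})}\label{s:bisets}

The material of this section is standard \cite{FJ,FJW,Frank,Nutov}, and the notation mostly follows \cite{FNR}.

\subsection{The LP relaxation}

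A \emph{biset} is a pair $\hS=(S,S^+)$ with $S\subseteq S^+\subseteq V$. It has \emph{inner part} $S$ and \emph{boundary} $\Gamma(\hS)=S^+\setminus S$. Inclusion, intersection, and union of bisets are taken componentwise, and $\hX\setminus\hY=(X\setminus Y^+,X^+\setminus Y)$.

An arc $uv$ \emph{covers} $\hS$ if $v\in S$ and $u\notin S^+$. We regard a directed edge as one arc and an undirected edge as a pair of opposite arcs. An edge covers $\hS$ if one of its arcs does; two opposite arcs never cover the same biset. Let $\chi(\hS)\in\{0,1\}^E$ indicate the edges that cover $\hS$. Checking one arc at a time gives
\begin{align}
\chi(\hX)+\chi(\hY)&\geq\chi(\hX\cap\hY)+\chi(\hX\cup\hY),\label{e:sub}\\
\chi(\hX)+\chi(\hY)&\geq\chi(\hX\setminus\hY)+\chi(\hY\setminus\hX)\qquad\text{if $G$ is undirected.}\label{e:posi}
\end{align}
(The second inequality follows from the first, since in an undirected graph $\chi$ is unchanged when a biset $\hS$ is replaced by $(V\setminus S^+,V\setminus S)$.)

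Let $\delta_E(v)$ be the set of edges of $E$ incident to $v$, or leaving $v$ in a digraph. Put $\deg_E(v)=|\delta_E(v)|$ and $x(F)=\sum_{e\in F}x(e)$. For an integer-valued biset function $f$, the problem \fCS{} has as its connectivity condition that every $\hS$ is covered by at least $f(\hS)$ edges. Its relaxation minimizes $c\cdot x$ over
\[
P(f,b,E)=\bigl\{x\in[0,1]^E:\ \chi(\hS)\cdot x\geq f(\hS)\ \text{for all }\hS,\quad x(\delta_E(v))\leq b(v)\ \text{for all }v\in B\bigr\}.
\]
Throughout, $\gamma\geq0$ is an integer such that $|\Gamma(\hS)|\leq\gamma$ whenever $f(\hS)>0$.

For an edge set $J$, let $f_J(\hS)$ be $f(\hS)$ minus the number of edges of $J$ covering $\hS$. As in \cite{FNR}, we assume that an optimal extreme point can be found in polynomial time for each residual function $f_J$ and rational degree bounds. In our two applications, separation is a minimum cut problem with edge and node capacities, so the ellipsoid method does this \cite{GLS}.

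\subsection{Intersecting supermodular functions and out-connectivity}

We call $f$ \emph{intersecting supermodular} if
\begin{equation}\label{e:super}
f(\hX)+f(\hY)\leq f(\hX\cap\hY)+f(\hX\cup\hY)
\end{equation}
whenever $f(\hX)>0$, $f(\hY)>0$, and $X\cap Y\neq\emptyset$.

\begin{theorem}[Implies Theorem~\ref{t:out}]\label{t:out'}
For digraphs, intersecting supermodular $f$, and every integer $\alpha\geq2$, \fCS{} has an algorithm with ratio
$\bigl(\alpha,\ \alpha b(v)+\bigl\lceil\frac{2\gamma}{\alpha-1}\bigr\rceil+1\bigr)$.
\end{theorem}

To obtain Theorem~\ref{t:out}, put $f(\hS)=k-|\Gamma(\hS)|$ if $S\neq\emptyset$ and $s\notin S^+$, and $f(\hS)=0$ otherwise. By Menger's theorem, $f$ expresses the connectivity condition. It is intersecting supermodular because $|\Gamma(\cdot)|$ satisfies \eqref{e:super} with equality, and we may take $\gamma=k-1$.

\subsection{Skew supermodular functions and element-connectivity}

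We call $f$ \emph{skew supermodular} if any $\hX,\hY$ with $f(\hX)>0$ and $f(\hY)>0$ satisfy \eqref{e:super} or
\begin{equation}\label{e:nega}
f(\hX)+f(\hY)\leq f(\hX\setminus\hY)+f(\hY\setminus\hX).
\end{equation}

\begin{theorem}[Implies Theorem~\ref{t:el}]\label{t:el'}
For undirected graphs and skew supermodular $f$, \fCS{} has algorithms with ratios
\begin{itemize}
\item[\rm(i)] $\bigl(2\theta,\ 2\theta b(v)+\bigl\lceil\frac{\gamma+1}{\theta-1}\bigr\rceil+3\bigr)$ for every integer $\theta\geq2$;
\item[\rm(ii)] $(4,\ 2b(v)+12\gamma+10)$.
\end{itemize}
\end{theorem}

To obtain Theorem~\ref{t:el}, put
\[
f(\hS)=\max\{r(u,v):u\in T\cap S,\ v\in T\setminus S^+\}-|\Gamma(\hS)|
\]
if $\Gamma(\hS)\cap T=\emptyset$ and such a pair $u,v$ exists, and $f(\hS)=0$ otherwise. By Menger's theorem, $f$ expresses the connectivity condition. It is skew supermodular \cite{FJW}, and again we may take $\gamma=k-1$. The comparison after Theorem~\ref{t:el}, with $k=\gamma+1$, shows that Theorem~\ref{t:el'} also implies the biset versions of \eqref{e:old1} and \eqref{e:old2} stated in \cite{FNR}.

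\section{The iterative rounding algorithm (Theorems \ref{t:out'} and \ref{t:el'})}\label{s:alg}

We use the usual scheme of rounding edges and dropping degree bounds \cite{LNSS,FNR}, with two rounding thresholds. Call an edge \emph{free} if it belongs to $\delta_E(v)$ for no node $v$ of the current set $B$. Rounding rules that depend on the ends of an edge appear in \cite{LS}, and the algorithm of \cite{FNR} for \eqref{e:old2} buys all free edges outright.

\framed{\textbf{Algorithm} \textsc{Round}, with integer parameters $\alpha\geq\rho\geq2$ and $\beta\geq0$
\begin{description}\setlength{\itemsep}{0pt}
\item[Step 1:] Set $J:=\emptyset$.
\item[Step 2:] If $E=\emptyset$, output $(V,J)$ and stop. Otherwise remove from $B$ every $v$ with $\deg_J(v)+\deg_E(v)\leq\rho b(v)+\beta$.
\item[Step 3:] Find a minimum cost extreme point $x$ of $P(f_J,b_J,E)$, where $b_J(v)=b(v)-\deg_J(v)/\rho$.
\item[Step 4:] Delete from $E$ the edges with $x(e)=0$. Move from $E$ to $J$ the edges with $x(e)\geq1/\rho$ and the free edges with $x(e)\geq1/\alpha$. Go to Step~2.
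\end{description}}

After Step~4, the restriction of $x$ to the remaining edges is feasible for the next LP. Every moved edge costs at most $\alpha c(e)x(e)$, so $c(J)$ plus $\alpha$ times the LP optimum never increases. A node that stays in $B$ has $b_J(v)\geq0$, that is, $\deg_J(v)\leq\rho b(v)$. A node that leaves $B$ ends with degree at most $\rho b(v)+\beta$. Hence the ratio is $(\alpha,\rho b(v)+\beta)$, provided that Step~4 always shrinks $E$. This is ensured by the next two theorems, in which $b$ may be fractional and $E\neq\emptyset$.

\begin{theorem}[Implies Theorem~\ref{t:out'}]\label{t:out''}
Let $G$ be directed, $f$ intersecting supermodular, and $\theta\geq2$ an integer. If $x$ is an extreme point of $P(f,b,E)$ with $0<x(e)<1/\theta$ for all $e$, then some $v\in B$ satisfies
\[
\deg_E(v)-\theta x(\delta_E(v))<2+\frac{2\gamma}{\theta-1}.
\]
\end{theorem}

\begin{theorem}[Implies Theorem~\ref{t:el'}]\label{t:el''}
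Let $G$ be undirected and $f$ skew supermodular. Let $x$ be an extreme point of $P(f,b,E)$ with $0<x(e)<1/2$ for all $e$.
\begin{itemize}
\item[\rm(i)] If $\theta\geq2$ is an integer and $x(e)<\frac1{2\theta}$ for all $e$, then $\deg_E(v)<5+\frac{\gamma+1}{\theta-1}$ for some $v\in B$.
\item[\rm(ii)] If $x(e)<1/4$ for all free edges $e$, then $\deg_E(v)<12(\gamma+1)$ for some $v\in B$.
\end{itemize}
\end{theorem}

To deduce Theorems \ref{t:out'} and \ref{t:el'}, choose $\alpha,\rho,\beta$ so that $(\alpha,\rho b(v)+\beta)$ is the claimed ratio. By \eqref{e:sub}, \eqref{e:posi}, and $f_J\leq f$, the function $f_J$ inherits the supermodularity of $f$ and the bound $\gamma$. Suppose that Step~4 leaves $E$ unchanged. Then some $v\in B$ has
\[
\deg_E(v)-\rho x(\delta_E(v))<\beta+1 .
\]
For digraphs this is Theorem~\ref{t:out''} with $\theta=\rho=\alpha$. For undirected graphs, Theorem~\ref{t:el''} gives $\deg_E(v)\leq\beta+1$, and the strict inequality follows because $x>0$. Since $x(\delta_E(v))\leq b_J(v)$, the integer $\deg_E(v)+\deg_J(v)-\rho b(v)$ is at most $\beta$. So $v$ would have been removed in Step~2, a contradiction.

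\subsection*{Proof ideas in Theorems \ref{t:out''} and \ref{t:el''}}

Uncrossing gives a forest of tight bisets. Subtracting from each biset's constraint those of its children gives a very sparse matrix. Each row has an integral product with $\theta x$, so we define the tokens as the terms of this product reduced modulo $1$. Every row then receives at least one token automatically, and a leaf receives at least $\theta$. This bounds the number of leaves in terms of $|B|$. A second summation bounds the degrees in $B$ in terms of the number of leaves.

Several ingredients are known. Comparing the number of leaves with the number of degree constraints is the idea of \cite{FNR}, and Lemma~\ref{l:tele} is our version of the Structural Lemma there. On directed edges and on edges of small value, our tokens are those of \cite{BKN,NRS}, scaled as in \cite{FNR}. Lemma~\ref{l:deg} adapts Jain's count of edge ends for the threshold $1/3$ (see \cite{CR}).

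Three things make the proof shorter. Lemma~\ref{l:tele} is a telescoping sum. One degree count serves both parts of Theorem~\ref{t:el''}. Most importantly, the same tokens bound the number of leaves in part (ii), where values come close to $1/2$: it suffices to ignore at most $|B|$ rows and to give weight $1/2$ to the rows at which the forest branches.

\section{Laminar biset families}\label{s:lam}

\begin{definition}
A biset family is \emph{laminar} if any two incomparable members $\hX,\hY$ satisfy $X\cap Y=\emptyset$. It is \emph{strongly laminar} if they satisfy $X\cap Y^+=X^+\cap Y=\emptyset$.
\end{definition}

The first lemma is the usual uncrossing step \cite{Jain,FJW,Nutov}. For completeness we prove it by a potential argument in the manner of Edmonds and Giles \cite{EG}; see also \cite[Section~5]{BN}.

\begin{lemma}\label{l:basis}
Let $G$, $f$, and $x$ be as in Theorem~\ref{t:out''} or~\ref{t:el''}. There is a laminar family $\Lset$, strongly laminar if $G$ is undirected, such that $\chi(\hS)\cdot x=f(\hS)\geq1$ for all $\hS\in\Lset$, the vectors $\chi(\hS)$ with $\hS\in\Lset$ are linearly independent, and $|E|\leq|\Lset|+|B|$.
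\end{lemma}

\begin{proof}
In this proof, read ``laminar'' as ``strongly laminar'' if $G$ is undirected. Let $\Tset=\{\hS:\chi(\hS)\cdot x=f(\hS)\geq1\}$, and let $W$ be the span of $\chi(\Tset)$. Since $x>0$, any other biset whose constraint is tight has $\chi(\hS)=0$. The tight constraints have rank $|E|$ and $0<x<1$, so $|E|\leq\dim W+|B|$. It therefore suffices to find a laminar subfamily of $\Tset$ that spans $W$, and to pick a basis from it.

Let $w$ lie in the cone generated by $\chi(\Tset)$. The representations $w=\sum_{\hS\in\Tset}\lambda(\hS)\chi(\hS)$ with $\lambda\geq0$ form a compact set. Choose one that minimizes $\sum\lambda(\hS)\phi(\hS)$, where $\phi(\hS)=\sqrt{|S|+|S^+|}$. We claim that its support is laminar.

Suppose that $\hX,\hY$ in the support violate laminarity. Let $\hX',\hY'$ be the two bisets on the right of \eqref{e:super} if that inequality holds, and of \eqref{e:nega} otherwise. By \eqref{e:sub} or \eqref{e:posi},
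\[
f(\hX)+f(\hY)\leq f(\hX')+f(\hY')\leq(\chi(\hX')+\chi(\hY'))\cdot x\leq(\chi(\hX)+\chi(\hY))\cdot x=f(\hX)+f(\hY).
\]
So $\hX'$ and $\hY'$ are tight, and $\chi(\hX')+\chi(\hY')=\chi(\hX)+\chi(\hY)$ because $x>0$. Moreover $\phi(\hX')+\phi(\hY')<\phi(\hX)+\phi(\hY)$. For the intersection and union this is strict concavity, as $\hX,\hY$ are incomparable. For the differences it holds because $\hX'\subsetneq\hX$ and $\hY'\subsetneq\hY$. Now decrease $\lambda(\hX)$ and $\lambda(\hY)$ by a small $\varepsilon>0$, and add $\varepsilon$ to the coefficient of each of $\hX',\hY'$ that lies in $\Tset$. This gives a better representation, and the claim follows.

Thus the cone, which has full dimension in $W$, is covered by the spans of finitely many laminar subfamilies of $\Tset$. One of these spans must be $W$.
\end{proof}

Fix such a family $\Lset$. If $\Lset=\emptyset$, then $1\leq|E|\leq|B|$, so some $v\in B$ has degree at most $1$ in a digraph and at most $2$ in an undirected graph. Both theorems then hold, and we assume from now on that $\Lset\neq\emptyset$.

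The members of $\Lset$ have nonempty inner parts, so they form a forest under inclusion. A member is a \emph{leaf}, a \emph{link}, or a \emph{fork} if it has no child, one child, or at least two children, respectively. Let $\ell_0,\ell_1,\ell_2$ be the numbers of these. Since $\ell_2<\ell_0$,
\begin{equation}\label{e:rank}
|E|\leq|\Lset|+|B|<2\ell_0+\ell_1+|B|.
\end{equation}

\begin{definition}
A member $\hS$ of $\Lset$ \emph{owns} a node $v$ if $v\in S$ and $v\notin R$ for every child $\hR$ of $\hS$. It \emph{acquires} $v$ if $v\in S^+$ and $v\notin R^+$ for every child $\hR$. Let $m(\hS)$ be the number of nodes of $B$ that $\hS$ acquires, and let $M$ be the sum of $m(\hS)$ over all leaves and links.
\end{definition}

A node has at most one owner, but it may be acquired many times. The next lemma limits this, and it is the only place where $\gamma$ enters.

\begin{lemma}\label{l:tele}
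$M\leq|B|+2\gamma\ell_0$. If $\Lset$ is strongly laminar, then $M\leq|B|+\gamma\ell_0$.
\end{lemma}

\begin{proof}
Make the forest a tree by adding the root $(V,V)$. Over this tree, the numbers
\[
D(\hS)=|S^+\cap B|-\sum_{\hR\text{ child of }\hS}|R^+\cap B|
\]
sum to $|B|$. For a leaf or link, $D(\hS)=m(\hS)$, and $D\geq0$ at the root if it has one child. Suppose that $\hS$ has children $\hR_1,\dots,\hR_j$ with $j\geq2$. Then $R_1,\dots,R_j$ are disjoint subsets of $S^+$, so $D(\hS)\geq-\gamma j\geq-2\gamma(j-1)$. Under strong laminarity even $R_1^+,R_2,\dots,R_j$ are disjoint, so $D(\hS)\geq-\gamma(j-1)$. The numbers $j-1$ sum to $\ell_0-1$, which gives both bounds.
\end{proof}

We now define the matrix. It has a column for each edge and, for each $\hS\in\Lset$, the row
\[
a_{\hS}=\chi(\hS)-\sum_{\hR\text{ child of }\hS}\chi(\hR).
\]
By Lemma~\ref{l:basis},
\begin{equation}\label{e:row}
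a_{\hS}\neq0\qquad\text{and}\qquad a_{\hS}\cdot x\in\mathbb{Z}.
\end{equation}
Call an undirected edge \emph{double} if each of its two arcs covers some member of $\Lset$. All other edges, including all directed edges, are \emph{single}.

\begin{lemma}\label{l:col}
The column of a single edge has at most one entry $+1$, at most one entry $-1$, and zeros elsewhere. The column of a double edge has two entries $+1$, at most one entry $-2$, which lies in the row of a fork, and zeros elsewhere.

Moreover, each entry $\pm1$ can be assigned an end of its edge, called its \emph{site}, so that entries in the same column have different sites and the following hold.
\begin{itemize}
\item The site of a $+1$ in row $\hS$ is owned by $\hS$.
\item The site of a $-1$ in the row of a link $\hS$ is acquired by $\hS$. In a digraph it is the tail of the edge.
\end{itemize}
\end{lemma}

\begin{proof}
Consider an arc $uv$ that covers some member of $\Lset$. The members with $v\in S$ form a path going up from the owner of $v$, and the condition $u\notin S^+$ selects an initial segment of this path. Let $\hX$ be the top of the segment. The arc contributes $+1$ to the row of the owner of $v$, with site $v$. If $\hX$ has a parent $\hZ$, the arc also contributes $-1$ to row $\hZ$, with site $u$. It contributes nothing else. Since $u\in Z^+\setminus X^+$, the parent acquires $u$ if it is a link. This settles single edges.

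For a double edge, let $\hY$ be the top of the segment of the opposite arc. Then $v\in X\setminus Y^+$ and $u\in Y\setminus X^+$, so $\hX$ and $\hY$ are incomparable, and $u$ and $v$ have different owners. If $\hX$ has a parent $\hZ$, then $u\in Z^+\cap Y$ and $v\in Z\setminus Y$, so strong laminarity gives $\hY\subsetneq\hZ$. By symmetry, either neither of $\hX,\hY$ has a parent, or they have the same parent. In the latter case this parent is a fork and receives both contributions $-1$.
\end{proof}

\section{Proof of Theorems \ref{t:out''} and \ref{t:el''}}\label{s:count}

Let $\theta$ be as in the statement being proved, with $\theta=2$ for Theorem~\ref{t:el''}(ii). Put $y=\theta x$, so that $0<y(e)<1$ for all $e$. All three statements use the same rule:
\begin{quote}
If $a_{\hS}(e)\neq0$, then $e$ pays $\hS$ the number in $(0,1]$ that is congruent to $a_{\hS}(e)y(e)$ modulo $1$.
\end{quote}
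Thus the payment is $y(e)$ for an entry $+1$ and $1-y(e)$ for an entry $-1$. For an entry $-2$ it is $1-2y(e)$ if $y(e)<1/2$, and $2-2y(e)$ otherwise. Let $t(\hS)$ be the total paid to $\hS$.

\begin{lemma}\label{l:token}
Every $\hS\in\Lset$ has $t(\hS)\geq1$, and every leaf has $t(\hS)\geq\theta$. An edge $e$ pays at most $1$ in total, unless it is double and $y(e)\geq1/2$.
\end{lemma}

\begin{proof}
By \eqref{e:row}, $t(\hS)$ is positive and congruent modulo $1$ to the integer $a_{\hS}\cdot y$. For a leaf, $t(\hS)=\chi(\hS)\cdot y=\theta f(\hS)$. By Lemma~\ref{l:col}, a single edge pays at most $y(e)+(1-y(e))$, and a double edge with $y(e)<1/2$ pays at most $2y(e)+(1-2y(e))$.
\end{proof}

Each proof below ends by showing that a sum over $v\in B$ is strictly less than $|B|$ times the required bound. Such an inequality forces $B\neq\emptyset$ and yields the required node.

\subsection{Directed graphs (Theorem~\ref{t:out''})}

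All edges are single. Summing all payments gives $|E|\geq|\Lset|+(\theta-1)\ell_0$, so $(\theta-1)\ell_0\leq|B|$ by \eqref{e:rank}.

Next, let $\Kset$ consist of the leaves and of the links that acquire no node of $B$. At most $M$ links are left out, so $\Kset$ is paid at least $2\ell_0+\ell_1-M$. By Lemma~\ref{l:col}, an edge $e$ with tail in $B$ has no entry $-1$ in the rows of $\Kset$, so it pays $\Kset$ at most $y(e)$. Hence
\[
|E|-\sum_{v\in B}\ \sum_{e\in\delta_E(v)}(1-y(e))\ \geq\ 2\ell_0+\ell_1-M .
\]
With \eqref{e:rank} and Lemma~\ref{l:tele}, this gives
\[
\sum_{v\in B}\bigl(\deg_E(v)-\theta x(\delta_E(v))\bigr)<|B|+M\leq2|B|+2\gamma\ell_0\leq\Bigl(2+\frac{2\gamma}{\theta-1}\Bigr)|B| .
\]
This proves Theorem~\ref{t:out''}.

\subsection{Undirected graphs (Part (i) of Theorem~\ref{t:el''})}

Call a link \emph{negative} if it acquires a node of $B$ and its row has no entry $+1$. Let $z$ be the number of negative links, so that $z\leq M$. The following count needs only $x<1/2$, and we use it for both parts of the theorem.

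\begin{lemma}\label{l:deg}
$\sum_{v\in B}\deg_E(v)<4|B|+\ell_0+M+z$.
\end{lemma}

\begin{proof}
For a leaf or link $\hS$, let $p(\hS)$ be the number of nonzero entries in its row whose site is outside $B$, and let $q(\hS)$ be the number of nodes of $B$ that it owns. We bound $p+2q+m$ from below, using Lemma~\ref{l:col}.

A leaf has $p+2q+m\geq3$. Indeed, if $q\geq1$, then also $m\geq1$. If $q=0$, then $p$ counts all its nonzero entries, and there are at least three because $x<1/2$.

A link that is not negative has $p+2q+m\geq2$. This is clear if $q\geq1$. If $q=m=0$, then $p$ counts all its nonzero entries, and there are at least two by \eqref{e:row}. If $q=0$ and $m\geq1$, then the row has an entry $+1$, and $p$ counts it. Finally, a negative link has $m\geq1$.

Now sum over all leaves and links. Entries in one column have different sites, so the values $p$ add up to at most $2|E|-\sum_{v\in B}\deg_E(v)$, the number of edge ends outside $B$. The values $q$ add up to at most $|B|$. Therefore
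\[
2|E|-\sum_{v\in B}\deg_E(v)+2|B|+M\ \geq\ 3\ell_0+2\ell_1-z,
\]
and the lemma follows from \eqref{e:rank}.
\end{proof}

In part (i) we have $y<1/2$, so every edge pays at most $1$. The nonzero entries of a negative link $\hS$ all equal $-1$. If $F$ is the set of their edges, then $x(F)\geq1$ by \eqref{e:row}, and so $t(\hS)=|F|-y(F)\geq y(F)\geq\theta$. Summing all payments gives $|E|\geq|\Lset|+(\theta-1)(\ell_0+z)$, whence $(\theta-1)(\ell_0+z)\leq|B|$. By Lemmas \ref{l:deg} and \ref{l:tele},
\[
\sum_{v\in B}\deg_E(v)<5|B|+(\gamma+1)\ell_0+z\leq\Bigl(5+\frac{\gamma+1}{\theta-1}\Bigr)|B| .
\]
This proves part (i).

\subsection{Degree factor two (Part (ii) of Theorem~\ref{t:el''})}\label{s:two}

Here $\theta=2$. Give weight $0$ to the members of $\Lset$ that own a node of $B$. Among the others, give weight $1/2$ to the forks and weight $1$ to the leaves and links.

The weighted payments of any edge $e$ total at most $1$. By Lemma~\ref{l:token}, we only need to check a double edge with $y(e)\geq1/2$. Such an edge is not free, so one of its two entries $+1$ has its site in $B$ and lies in a row of weight $0$. Its entry $-2$, if there is one, lies in the row of a fork. So its weighted payments total at most $y(e)+\frac12(2-2y(e))=1$.

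A leaf, link, or fork of nonzero weight receives a weighted amount of at least $2$, $1$, or $1/2$, respectively. At most $|B|$ members have weight $0$. Hence
\[
|\Lset|+|B|\ \geq\ |E|\ \geq\ 2\ell_0+\ell_1+\tfrac12\ell_2-2|B|\ >\ |\Lset|+\tfrac12\ell_0-2|B|,
\]
where the last step uses $\ell_2<\ell_0$. Thus $\ell_0<6|B|$. By Lemma~\ref{l:deg}, the bound $z\leq M$, and Lemma~\ref{l:tele},
\[
\sum_{v\in B}\deg_E(v)<4|B|+\ell_0+2M\leq6|B|+(2\gamma+1)\ell_0<12(\gamma+1)|B| .
\]
This proves part (ii).

\section{Conclusion}

The main theorems of \cite{FNR} follow from a laminar basis, a telescoping sum, and tokens defined by reduction modulo $1$. For element-connectivity the same argument gives cost factor $4$ together with degrees $2b(v)+O(k)$. We do not know whether the cost factor can be lowered to $2$ while keeping this degree bound.

\end{document}
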